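\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\p}{\partial}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title[Annihilators of formal oscillatory integrals]
{Annihilators of formal oscillatory integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karabegov proved that the formal oscillatory integrals whose leading term is the Dirac distribution are exactly the nondegenerate oscillatory distributions. We give a short proof of this theorem directly from the definitions. Both implications follow from division with remainder by operators that annihilate the distribution, and the derivatives of the phase appear as remainders. We also give a short proof of his characterization of natural star products.
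\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi=\nu^{-1}\Phi_{-1}+\Phi_0+\ldots$ be a phase in $n$ variables whose leading term has a nondegenerate critical point $x_0$ with $\Phi_{-1}(x_0)=0$. The stationary phase method assigns to the integral
\[
   \nu^{-\frac n2}\int e^{\Phi}f\,dx
\]
a series $\Lambda(f)=\Lambda_0(f)+\nu\Lambda_1(f)+\ldots$ of distributions supported at~$x_0$. The rules of integration by parts and of differentiation in $\nu$ make sense for the series alone. They are the axioms of a formal oscillatory integral (FOI), a notion due to Karabegov and Schlichenmaier \cite{KS} and refined in \cite{FOI}.

Th.~Voronov asked how to recognize the FOIs among all formal distributions. Karabegov gave the answer in \cite[Theorem 7.1]{FOD}: under the normalization $\Lambda_0=\delta_{x_0}$, they are the nondegenerate oscillatory distributions. His proof, the only one that we know of, rests on the uniqueness theorem and the explicit Gaussian formula for a FOI from \cite{FOI}. It uses a completed algebra of operators with arbitrarily negative powers of $\nu$, two automorphisms of this algebra, and three factorizations in pronilpotent Lie groups.

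We prove the same statement (Theorem \ref{T:main}) without these tools. A FOI is annihilated by the $n$ operators $\nu\p_i+\nu(\p_i\Phi)$, and an oscillatory distribution $\delta_{x_0}\circ e^Y$ is annihilated by the $n$ operators $e^{-Y}x^je^Y$. We divide by these operators. Dividing $x^j$, with a remainder that has constant coefficients, shows that a FOI is oscillatory. Dividing $\nu\p_i$, with a remainder that is a function, produces the phase of a nondegenerate oscillatory distribution. The only results that we take for granted are the inverse function theorem and the Poincar\'e lemma for formal power series, and Borel's lemma that every formal power series is the Taylor series of a smooth function.

The other theorem of \cite{FOD} describes the natural star products of Gutt and Rawnsley \cite{GR} by means of oscillatory distributions. We reprove it by a degree count in Section \ref{S:star}, which is not needed for the main theorem.

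Treating oscillatory integrals as elements of modules attached to Lagrangian submanifolds is an established point of view; see Nest and Tsygan \cite{NT} and Kontsevich and Odesskii \cite[Section 2]{KO}. Our two kinds of remainder correspond to the two descriptions of such a module that are related in \cite{KO} by the formal Fourier transform. The division itself is a standard successive approximation. Bouchard, Creutzig, and Joshi use a similar one for Airy ideals \cite[Section 2.5]{BCJ}. From Karabegov's work we borrow the symbol $\sigma$ and the invariance of natural operators under conjugation by $e^Y$ \cite[Section 3]{Inv}. Steps 2 and 4 in the proof of Theorem \ref{T:main} adapt arguments from Sections 3 and~4 of \cite{FOI}, where the phase is given in advance. All of this is proved below.

\section{Division}

Let $\J=\C[[x^1,\ldots,x^n]]$ and let $\D$ be the algebra of differential operators with coefficients in $\J$. We identify a function with the operator of multiplication by it and sum over repeated indices. An operator $A=A_0+\nu A_1+\ldots$ is \emph{natural} if each $A_r$ has order at most~$r$. The natural operators form a subalgebra $\Ncal\subset\D[[\nu]]$. It contains all power series in $\nu$ and $x$, and all power series in $\nu$ and $p$, where $p_i=\nu\p_i$.

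Let $\sigma(A)\in\C[[x,\xi]]$ be the sum over $r$ of the symbols of order $r$ of the operators $A_r$. Thus $\sigma(x^i)=x^i$, $\sigma(p_i)=\xi_i$, and $\sigma(A)|_{\xi=0}=A_0$. Since principal symbols multiply,
\[
   \sigma:\Ncal\to\C[[x,\xi]]
\]
is an algebra homomorphism. It is surjective and its kernel is $\nu\Ncal$. In particular, $[\Ncal,\Ncal]\subset\nu\Ncal$.

\begin{lemma}\label{L:div}
Let $q$ be one of the two $n$-tuples $x$ and $p$. Suppose that $D^1,\ldots,D^n\in\Ncal$ and that the $2n$ series $\sigma(D),\sigma(q)$ have zero constant terms and linearly independent linear terms. Then every $A\in\Ncal$ can be written as
\[
   A=D^jB_j+g(\nu,q),
\]
where $B_j\in\Ncal$ and $g$ is a power series with complex coefficients.
\end{lemma}

\begin{proof}
By the inverse function theorem, $\sigma(A)$ is a power series in $\sigma(D)$ and $\sigma(q)$. Hence $\sigma(A)=\sigma(D^j)b_j+g_0(\sigma(q))$ for some series $b_j$ and~$g_0$. Choosing $B_{j,0}\in\Ncal$ with symbol $b_j$, we get
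\[
   A=D^jB_{j,0}+g_0(q)+\nu A',\qquad A'\in\Ncal.
\]
Apply the same step to $A'$ to obtain $B_{j,1}$ and $g_1$, and so on. Then take $B_j=\sum_k\nu^kB_{j,k}$ and $g=\sum_k\nu^kg_k$.
\end{proof}

\section{Oscillatory distributions and their annihilators}

Let $\Lambda=\Lambda_0+\nu\Lambda_1+\ldots$ be a formal distribution supported at a point $x_0$ of an $n$-dimensional manifold $M$, and let $\delta$ be the Dirac distribution at $x_0$. We fix coordinates centered at $x_0$. Natural operators on $M$ are defined by the same condition on orders as above.

\begin{definition}[\cite{FOD}]
The distribution $\Lambda$ is oscillatory if
\[
   \Lambda=\delta\circ\exp(\nu^{-1}X)
\]
for a natural operator $X=\nu^2X_2+\nu^3X_3+\ldots$ on $M$. It is nondegenerate if, in addition, the matrix $\beta^{jk}=\Lambda_1(x^jx^k)$ is invertible.
\end{definition}

If $\Lambda$ is oscillatory, then $\Lambda_0=\delta$, and $\Lambda_1=\delta\circ X_2$ has order at most~two.

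Passing to Taylor series at $x_0$, we regard $\Lambda$ as a $\C((\nu))$-linear functional on $\J((\nu))$. We say that $A\in\D((\nu))$ \emph{annihilates} $\Lambda$ if $\Lambda\circ A=0$. Such operators form a right ideal. In particular, the commutator of two of them annihilates $\Lambda$.

Each $\Lambda_r$ equals $\delta\circ P_r(\p)$ for a unique polynomial $P_r(\zeta)$. When $\Lambda_0=\delta$, we can form the series $K=\log\sum_r\nu^rP_r=\nu K_1+\nu^2K_2+\ldots$. Its coefficients $K_r$ are polynomials in $\zeta$, and
\begin{equation}\label{E:K}
   \Lambda=\delta\circ e^{K(\p)},\qquad \Lambda(e^{\zeta\cdot x})=e^{K(\zeta)}.
\end{equation}
The equivalence of (a) and (c) below is Proposition 3.1 of \cite{FOD}. The intermediate condition (b) is the link with FOIs.

\begin{proposition}\label{P:crit}
If $\Lambda_0=\delta$, the following conditions are equivalent.
\begin{enumerate}[\upshape(a)]
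\item $\Lambda$ is oscillatory.
\item $\Lambda$ is annihilated by operators $D^1,\ldots,D^n\in\Ncal$ whose leading terms are $D^j_0=x^j+O(|x|^2)$.
\item $\deg K_r\leq r+1$ for all $r\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). Put $Y=\nu^{-1}X$ and
\[
   D^j=e^{-Y}x^je^{Y}=\sum_{k\geq0}\frac{(-\ad Y)^k}{k!}\,x^j.
\]
The $k$th term lies in $\nu^k\D[[\nu]]$, and it is natural because $[\Ncal,\Ncal]\subset\nu\Ncal$. So $D^j\in\Ncal$, $D^j_0=x^j$, and $\Lambda\circ D^j=\delta\circ x^je^Y=0$.

(b)$\Rightarrow$(c). Lemma \ref{L:div} applies with $q=p$. Taking $A=x^j$, we get $\Lambda\circ x^j=\Lambda\circ g^j(\nu,p)$ for some power series $g^j$. Evaluate both sides on $e^{\zeta\cdot x}$ and cancel $e^K$. The result is
\[
   \frac{\p K}{\p\zeta_j}=g^j(\nu,\nu\zeta).
\]
The coefficient of $\nu^r$ on the right has degree at most $r$ in $\zeta$.

(c)$\Rightarrow$(a). Take $X=\nu K(\p)$, multiplied by a cutoff function equal to $1$ near $x_0$.
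\end{proof}

\begin{lemma}\label{L:lin}
If $\Lambda$ is oscillatory and $D\in\Ncal$ annihilates $\Lambda$, then there are constants $\lambda_j$ such that, up to terms of degree at least two,
\[
   \sigma(D)=\lambda_j(x^j-\beta^{jk}\xi_k).
\]
\end{lemma}

\begin{proof}
Write $\sigma(D)=c+\lambda_jx^j+\mu^k\xi_k+\ldots$. The coefficient of $\nu^0$ in $\Lambda(D1)$ is $c$. Thus $c=0$, and the coefficient of $\nu$ in $\Lambda(Dx^k)=0$ is
\[
   \Lambda_1(D_0x^k)+\delta(D_1x^k)=\lambda_j\beta^{jk}+\mu^k.\qedhere
\]
\end{proof}

\section{Star products}\label{S:star}

A star product on $M$ is an associative product
\[
   f\star g=\sum_{r\geq0}\nu^rC_r(f,g)
\]
with unit $1$, where the $C_r$ are bidifferential operators and $C_0(f,g)=fg$. It is \emph{natural} \cite{GR} if each $C_r$ has order at most $r$ in each argument. For $x\in M$, the formula $\Lambda_x(f\otimes g)=(f\star g)(x)$ defines a formal distribution on $M^2$ supported at $(x,x)$.

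\begin{theorem}[{\cite[Theorem 4.1]{FOD}}]
The distributions $\Lambda_x$, $x\in M$, are all oscillatory if and only if $\star$ is natural.
\end{theorem}

\begin{proof}
On a chart $U$, put $e_\zeta=e^{\zeta\cdot x}$ and write
\[
   e_\zeta\star e_\eta=e^w,\qquad w=K_0+K,\qquad K_0=(\zeta+\eta)\cdot x,
\]
where $K=\sum_{r\geq1}\nu^rK_r$ and $K_r\in C^\infty(U)[\zeta,\eta]$. The coefficient of $\nu^r$ in $e^K$ is the full symbol of $C_r$. For fixed $x$, the series $K$ is the one attached to $\Lambda_x$ by (\ref{E:K}). By Proposition \ref{P:crit}, we must show that $\star$ is natural on $U$ if and only if each $K_r$ has total degree at most $r+1$ in $(\zeta,\eta)$. Since $1$ is the unit, every monomial of $K_r$, $r\geq1$, involves both $\zeta$ and $\eta$.

If $\deg K_r\leq r+1$ for all $r\geq1$, it follows that $K_r$ has degree at most $r$ in $\zeta$ and in $\eta$ separately. The same then holds for the coefficient of $\nu^r$ in $e^K$, so $\star$ is natural.

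Conversely, let $\star$ be natural and fix $j$. The equation $g\star e_\zeta=x^je_\zeta$ has the solution $g=\sum_t\nu^tg_t$, where
\[
   g_0=x^j,\qquad g_t=-\sum_{s=1}^te_{-\zeta}\,C_s(g_{t-s},e_\zeta).
\]
By induction, $g_t$ is a polynomial in $\zeta$ of degree at most $t$. Associativity gives $\p e^w/\p\zeta_j=(x^je_\zeta)\star e_\eta=g\star e^w$, that is,
\[
   \frac{\p w}{\p\zeta_j}=\sum_{s,t\geq0}\nu^{s+t}e^{-w}C_s(g_t,e^w).
\]
Thus $\p K_r/\p\zeta_j$ is a $C^\infty(U)$-linear combination of products
\[
   (\p_x^{\alpha}g_t)(\p_x^{\alpha_1}K_{r_1})\cdots(\p_x^{\alpha_m}K_{r_m}),
   \qquad m\leq s,\quad s+t+\sum_ir_i=r.
\]
If $m\geq1$, then $s\geq1$ and all $r_i<r$. By induction on $r$, starting from $\deg K_0=1$, each product has degree at most $t+\sum_i(r_i+1)\leq r$. Every monomial of $K_r$ involves some $\zeta_j$, so $\deg K_r\leq r+1$.
\end{proof}

\section{The axioms of a formal oscillatory integral}

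A \emph{phase-density pair} with the critical point $x_0$ consists of a complex formal function $\varphi=\nu^{-1}\varphi_{-1}+\varphi_0+\ldots$ and a complex formal density $\rho=\rho_0+\nu\rho_1+\ldots$ on $M$, where $\rho_0(x_0)\neq0$, $\varphi_{-1}(x_0)=0$, and $x_0$ is a nondegenerate critical point of $\varphi_{-1}$. A dot will denote $d/d\nu$.

\begin{definition}[\cite{KS,FOI}]
A formal distribution $\Lambda$ supported at $x_0$, with $\Lambda_0\neq0$, is a FOI associated with $(\varphi,\rho)$ if
\[
   \Lambda\bigl(vf+(v\varphi+\mathrm{div}_\rho v)f\bigr)=0
\]
for all vector fields $v$ and functions $f$. It is strongly associated with $(\varphi,\rho)$ if, moreover, for all $f$,
\[
   \frac{d}{d\nu}\Lambda(f)=\Lambda\Bigl(\dot f+\Bigl(\dot\varphi+\frac{\dot\rho}{\rho}-\frac{n}{2\nu}\Bigr)f\Bigr).
\]
\end{definition}

Near $x_0$ write $\rho=e^u\,dx$ with $u=u_0+\nu u_1+\ldots$, and let $\Phi\in\nu^{-1}\J[[\nu]]$ be the Taylor series of $\varphi+u$. Since $\mathrm{div}_\rho v=\p_iv^i+vu$, the argument of $\Lambda$ in the first axiom is $(\p_i+(\p_i\Phi))(v^if)$. The two axioms therefore read
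\begin{gather}
   \Lambda\circ\bigl(\p_i+(\p_i\Phi)\bigr)=0,\qquad i=1,\ldots,n,\label{E:parts}\\
   \dot\Lambda=\Lambda\circ\Bigl(\dot\Phi-\frac{n}{2\nu}\Bigr).\label{E:strong}
\end{gather}
By Borel's lemma, for any fixed $\rho$ the series $\Phi\in\nu^{-1}\J[[\nu]]$ that come from phase-density pairs are exactly those for which
\begin{equation}\label{E:morse}
   \Phi_{-1}=\tfrac12h_{ij}x^ix^j+O(|x|^3)
\end{equation}
with an invertible symmetric matrix $(h_{ij})$.

\section{Recovering the phase}

\begin{theorem}[{\cite[Theorem 7.1]{FOD}}]\label{T:main}
For a formal distribution $\Lambda=\Lambda_0+\nu\Lambda_1+\ldots$ on $M$ supported at $x_0$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\Lambda_0=\delta$, and $\Lambda$ is a FOI strongly associated with some phase-density pair with the critical point $x_0$.
\item $\Lambda$ is oscillatory and nondegenerate.
\end{enumerate}
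\end{theorem}

\begin{proof}
Assume (i), and let $(h^{ij})$ be the inverse of $(h_{ij})$. By (\ref{E:parts}), the natural operators $D^j=h^{ji}(p_i+\nu(\p_i\Phi))$ annihilate $\Lambda$. Their symbols are $x^j+h^{ji}\xi_i$ up to terms of degree at least two. Proposition \ref{P:crit} shows that $\Lambda$ is oscillatory, and Lemma \ref{L:lin} gives $\beta^{jk}=-h^{jk}$. This proves (ii).

Now assume (ii). We have to find $\Phi$ satisfying (\ref{E:parts}), (\ref{E:strong}), and (\ref{E:morse}).

\smallskip
\emph{Step 1: the remainders.} Take $D^j$ as in Proposition \ref{P:crit}(b). By Lemma \ref{L:lin}, the linear term of $\sigma(D^j)$ is $x^j-\beta^{jk}\xi_k$. Since $\beta$ is invertible, Lemma \ref{L:div} applies with $q=x$. Thus for every $A\in\Ncal$ there is a function $g\in\J[[\nu]]$ with $\Lambda\circ A=\Lambda\circ g$. We use this for $A=-p_i$ and for $A=\nu^2\dot K(\p)$, which is natural by Proposition \ref{P:crit}(c). Since $\dot\Lambda=\Lambda\circ\dot K(\p)$ by (\ref{E:K}), we obtain functions $a_i\in\nu^{-1}\J[[\nu]]$ and $b\in\nu^{-2}\J[[\nu]]$ such that
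\begin{equation}\label{E:ab}
   \Lambda\circ\nabla_i=0\quad\text{and}\quad\dot\Lambda=\Lambda\circ b,
   \qquad\text{where }\nabla_i=\p_i+a_i.
\end{equation}

\smallskip
\emph{Step 2: a function $g\in\J((\nu))$ that annihilates $\Lambda$ is zero.} The function $\p_ig=[\nabla_i,g]$ also annihilates $\Lambda$. Iterating, we get $\Lambda(\p^\alpha g)=0$ for every multi-index $\alpha$. If $g=\nu^mg_m+\nu^{m+1}g_{m+1}+\ldots$, the coefficient of $\nu^m$ in this equation is $(\p^\alpha g_m)(0)=0$. So $g$ cannot have a nonzero leading term.

\smallskip
\emph{Step 3: the phase.} The function $[\nabla_i,\nabla_j]=\p_ia_j-\p_ja_i$ annihilates~$\Lambda$, so it is zero. By the Poincar\'e lemma, $a_i=\p_i\Phi$ for some $\Phi\in\nu^{-1}\J[[\nu]]$ vanishing at $x=0$. This gives (\ref{E:parts}). The natural operator $\nu\nabla_i$ has the symbol $\xi_i+\p_i\Phi_{-1}$. By Lemma \ref{L:lin}, $\p_i\Phi_{-1}(0)=0$, and the Hessian $(h_{ij})$ of $\Phi_{-1}$ at $0$ satisfies $h_{ij}\beta^{jk}=-\delta_i^k$. This gives (\ref{E:morse}).

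\smallskip
\emph{Step 4: the constant of integration.} Differentiate $\Lambda\circ\nabla_i=0$ in $\nu$. Using (\ref{E:ab}) and $b\circ\nabla_i=\nabla_i\circ b-(\p_ib)$, we get
\[
   0=\Lambda\circ(b\circ\nabla_i+\dot a_i)=\Lambda\circ\bigl(\p_i(\dot\Phi-b)\bigr).
\]
By Step 2, $c=\dot\Phi-b$ lies in $\C((\nu))$. We have $\dot\Phi\in-\nu^{-2}\Phi_{-1}+\J[[\nu]]$ and $\Lambda(b)=\dot\Lambda(1)\in\C[[\nu]]$. Hence, modulo $\C[[\nu]]$,
\[
   c\,\Lambda(1)\equiv-\frac{\Lambda(\Phi_{-1})}{\nu^2}\equiv-\frac{\Lambda_1(\Phi_{-1})}{\nu}
   =-\frac{h_{ij}\beta^{ij}}{2\nu}=\frac{n}{2\nu}.
\]
Since $\Lambda(1)\in1+\nu\C[[\nu]]$, it follows that $c=\frac{n}{2\nu}+\dot\kappa$ for some $\kappa\in\nu\C[[\nu]]$. Replacing $\Phi$ by $\Phi-\kappa$ preserves (\ref{E:parts}) and (\ref{E:morse}) and makes $b=\dot\Phi-\frac{n}{2\nu}$. Now (\ref{E:ab}) gives (\ref{E:strong}).
\end{proof}

The proof also recovers the jet of the phase from $\Lambda$. The function $\nu\p_i\Phi$ is the remainder of $-p_i$ on division by the operators
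\[
   D^j=e^{-K(\p)}x^je^{K(\p)}=x^j-\frac{\p K}{\p\zeta_j}(\p),
\]
and Step 4 then fixes $\Phi$ up to a complex constant.

\emph{Example.} Let $n=1$ and $K=\sum_{r\geq1}\nu^r\zeta^{r+1}/(r+1)$. Then $D=x-p(1-p)^{-1}$, and the division reads
\[
   -p=D\,(1-p)(1+x)^{-1}-\frac{x+\nu}{1+x}.
\]
Thus $\nu\,d\Phi/dx=-(x+\nu)/(1+x)$. Up to a formal constant factor, $e^\Phi$ is the kernel $(1+x)^{1/\nu-1}e^{-x/\nu}$ of Euler's integral for $\Gamma(1/\nu)$.

\end{document}
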